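# Exact Hawking Emission of Polariton Fluids with Mass, Dispersion and Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polariton fluids can carry massless or massive excitations across horizons of tunable steepness. In current experiments the loss rate is as large as the surface gravity and dispersion is not negligible, so the emission has been estimated with a Planck law or computed numerically. Here we solve the driven-dissipative Bogoliubov equation in closed form for a family of horizons of arbitrary width, with full dispersion, unequal field masses on the two sides and any loss rate. We obtain the response to any weak probe and the quantum state of the emitted light, and we prove that these flows are stable. For smooth horizons, two probes at mirror frequencies give the Hawking temperature whatever the ratio of loss to surface gravity. Without loss, the Hawking spectrum is an elementary function of six measurable wavenumbers, and it increases with steepness at every frequency. For general flows, including the experimental waterfall, we prove a necessary and sufficient condition for Hawking emission in the lossless theory.

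---

A fluid that becomes faster than its own excitations forms a horizon, which is predicted to emit correlated pairs [1]. Falque *et al.* [2] created smooth and steep horizons in a polariton fluid, showed that the pump controls the mass of the excitations, and observed negative energy waves downstream. Their measurements determine which modes can take part in the Hawking effect, but not the amplitudes that connect them. The flux was estimated with a Planck law, which omits mass, dispersion and loss. The last omission is severe: the linewidth of 80 μeV gives $\gamma\simeq0.12\ \mathrm{ps}^{-1}$, against surface gravities $\kappa=0.07$–$0.11\ \mathrm{ps}^{-1}$.

For conservative condensates, scattering has been solved by mode matching on piecewise uniform or solitonic backgrounds [3,4]. Smooth profiles have been treated at low frequency [5], semiclassically [6] and numerically [7]. Exact spectra are known without dispersion [8] and for an unbounded linear flow [9]. The closest work to ours is that of Trevisan, Belgiorno and Cacciatori [10], who solved lossless dielectric models with a smooth step using ${}_4F_3$ functions and Mellin–Barnes integrals. Dissipation has been treated analytically in homogeneous polariton fluids [11] and in models with high-momentum damping [12]. The emission of lossy polariton horizons has been obtained by simulation [13–15].

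Here we give what is, to our knowledge, the first closed-form solution of a driven-dissipative polariton horizon of finite width. With loss, no wave reaches infinity, and the observable is the Green function between arbitrary incident and emitted wavenumbers. We find this function by an operator factorization. The solvable flows have equal asymptotic velocities and require a static potential. For the waterfall of Ref. [2] we prove an emission criterion instead. The work is theoretical, and the derivations are in the appendices.

## I. Polariton fluid and Bogoliubov excitations

We use the model of Refs. [2,16], with a static potential $V(x)$ and $\hbar=m^*=1$:

$$
i\partial_t\Phi=\Big[\omega_0+V-\tfrac12\partial_x^2+g|\Phi|^2+g_{\rm r}n_{\rm r}-\tfrac{i\gamma}{2}\Big]\Phi+F_{\rm p}. \tag{1}
$$

As in Ref. [2], the reservoir gives a static shift $g_{\rm r}n_{\rm r}=\beta gn$. Any smooth mean field $\psi_0=\sqrt n\,e^{i\theta}$ is stationary under a suitable pump, since Eq. (1) can be solved for $F_{\rm p}$. The fluid velocity is $v_0=\partial_x\theta$.

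Choose a reference velocity $v$ and write $\Phi=(\psi_0+e^{ivx}\phi)e^{-i\omega_{\rm p}t}$. To linear order, $\Psi=(\phi,\phi^\dagger)^T$ obeys

$$
\sigma_3\big(i\partial_t+\tfrac{i\gamma}{2}\big)\Psi=H\Psi,\qquad
H=v\hat k\,\sigma_3+\frac{\hat k^2}{2}+\begin{pmatrix}\rho&M\\M^*&\rho\end{pmatrix}. \tag{2}
$$

Here $\hat k=-i\partial_x$, $M=g\psi_0^2e^{-2ivx}$, $\rho=(2+\beta)|M|+V-\delta$ and $\delta=\omega_{\rm p}-\omega_0-v^2/2$.

Label the upstream and downstream regions by $\alpha={\rm u,d}$. In each, take $v$ to be the local velocity $v_\alpha$ and set $\mu_\alpha=gn_\alpha$. We assume $\rho_\alpha\ge\mu_\alpha>0$, which covers the massless and massive regimes of Ref. [2]. The dispersion relation is

$$
\omega=v_\alpha k\pm\Omega_\alpha(k)-\tfrac{i\gamma}{2},\qquad
\Omega_\alpha^2=\tfrac14k^4+\rho_\alpha k^2+\Delta_\alpha^2,\qquad \Delta_\alpha^2=\rho_\alpha^2-\mu_\alpha^2 . \tag{3}
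$$

The sign is that of the norm. In the notation of Ref. [2], $\rho=c_{\rm B}^2$ and the mass gap is $\Delta=m_{\rm det}c_{\rm B}^2$. The critical velocity is $\inf_k\Omega_\alpha/|k|=\sqrt{\rho_\alpha+\Delta_\alpha}$.

## II. Negative energy waves and the onset of emission

Consider a flow towards $x>0$ that is subcritical upstream and supercritical downstream, and define

$$
\omega_{\min}=\min_k\,(v_{\rm u}k+\Omega_{\rm u}),\qquad \omega_{\max}=\max_k\,(v_{\rm d}k-\Omega_{\rm d}). \tag{4}
$$

For $\gamma=0$ and $\omega_{\min}<\omega<\omega_{\max}$, six modes propagate. We name them as in Ref. [2]. The ingoing modes are *in* (upstream) and *p*, *d* (downstream). The outgoing modes are *out* (upstream) and *down*, *dn* (downstream). Only *d* and *dn* have negative norm. For a stable flow, the Hawking spectrum is $N(\omega)=|S_{out,d}|^2$, where $S$ is the flux-normalized scattering matrix.

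It is known that this process is kinematically forbidden outside the window (4) [14,15]. We prove the converse [Appendix A].

**Result 1.** *Let $v_0$, $n$ and $V$ be smooth, and let them be convergent power series in $e^{x/\ell}$ near $-\infty$ and in $e^{-x/\ell}$ near $+\infty$, for some $\ell>0$. At $\gamma=0$, the amplitude $S_{out,d}$ exists and is nonzero at all but countably many frequencies in $(\omega_{\min},\omega_{\max})$. Hence a stable flow of this kind emits upstream if and only if $\omega_{\min}<\omega_{\max}$.*

The hypothesis includes tanh waterfalls with any compactly supported feature near the horizon. No such feature can cancel the emission over a frequency band.

The criterion is stricter than the presence of negative energy waves, which only means $\omega_{\max}>0$. Indeed, $\omega_{\max}\to0$ at the critical velocity, whereas $\omega_{\min}>0$ whenever the upstream field is massive.

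## III. Solvable horizons

### A. Mean field

Let $s(x)=1/(1+e^{-x/\ell})$, a tanh step of width $w_{\rm H}=2\ell$. From now on we take Eq. (2) with $v>0$ and

$$
M=(1-s)M_{\rm u}+sM_{\rm d},\qquad \rho=(1-s)\rho_{\rm u}+s\rho_{\rm d},\qquad
M_{\rm u}-M_{\rm d}=\rho_{\rm u}-\rho_{\rm d}=\frac\lambda2>0. \tag{5}
$$

The constants $M_\alpha$ are complex, with modulus $\mu_\alpha$. Two homogeneous states of velocity $v$ with $\rho_{\rm u}>\rho_{\rm d}$ can therefore be joined in this way whenever

$$
|\mu_{\rm u}-\mu_{\rm d}|\le\rho_{\rm u}-\rho_{\rm d}\le\mu_{\rm u}+\mu_{\rm d}. \tag{6}
$$

Both $\eta=\operatorname{Im}M$ and $Q=\rho-\operatorname{Re}M\ge0$ are independent of $x$. The density, velocity and potential are

$$
gn=|M|,\qquad v_0=v+\frac{\lambda\eta\,s'}{4|M|^2},\qquad V=\delta+\rho-(2+\beta)|M|. \tag{7}
$$

For $Q=\eta=0$ the field is massless, and $H$ is the Bogoliubov operator of the flat-profile atomic condensate [3,17] with a tanh step in the squared sound speed. For $\eta>0$ the velocity has a peak, and the density has a dip if $\operatorname{Re}M$ changes sign.

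In general $V$ is a step. If $\rho_{\rm u}-\rho_{\rm d}=(2+\beta)(\mu_{\rm u}-\mu_{\rm d})$, which Eq. (6) allows for $1<\mu_{\rm u}/\mu_{\rm d}\le(3+\beta)/(1+\beta)$, a suitable $\delta$ reduces it to the localized barrier

$$
V=(2+\beta)\big[(1-s)\mu_{\rm u}+s\mu_{\rm d}-|M|\big]\ge0 .
$$

Polariton potentials can be etched or written optically [18].

### B. Green function

Let $L=z\sigma_3+\zeta-H$. We need two cases:

- (R) $\operatorname{Im}z>0$ and $\zeta=0$;
- (F) $z$ real and $\operatorname{Im}\zeta>0$.

Far from the horizon, $L$ becomes a matrix $L_\alpha(k)$ with determinant

$$
F_\alpha(k)=\big(\tfrac12k^2+\rho_\alpha-\zeta\big)^2-\mu_\alpha^2-(z-vk)^2. \tag{8}
$$

Each quartic has two roots in each half-plane. Call them $r^\pm_{1,2}$ upstream and $q^\pm_{1,2}$ downstream, where $\pm$ is the sign of the imaginary part. Define

$$
\mathcal A(k)=4\ell^4\prod_{j=1}^2
\frac{\Gamma\big(i\ell(k-q_j^+)\big)\,\Gamma\big(i\ell(r_j^--k)\big)}
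{\Gamma\big(1+i\ell(k-r_j^+)\big)\,\Gamma\big(1+i\ell(q_j^--k)\big)}, \tag{9}
$$

and let $\mathcal B$ be the same expression with $r$ and $q$ exchanged. With $E=k^2/2+Q-\zeta$ and $\varpi=z-vk$, define a column and a row,

$$
e(k)=-\frac1{\sqrt2}\begin{pmatrix}E+\varpi-i\eta\\E-\varpi+i\eta\end{pmatrix},\qquad
\tilde e(k)=-\frac1{\sqrt2}\big(E+\varpi+i\eta,\ \ E-\varpi-i\eta\big). \tag{10}
$$

Our main result is the following [Appendix B].

**Result 2.** *For every flow (5), in both cases (R) and (F), $L$ has a bounded inverse $G$ on square-integrable functions. Its kernel in wavenumber space is*

$$
\boxed{\;G(k,k')=L_{\rm u}(k)^{-1}\delta(k-k')+\frac{i\lambda\ell}{2}\,
\frac{\mathcal A(k)\,\mathcal B(k')\;e(k)\,\tilde e(k')}{\sinh\pi\ell(k-k'-i0)}\;} \tag{11}
$$

*Every square-integrable solution of Eq. (2) is $O(e^{-(\gamma/2-\tau)t})$ in norm for each $\tau>0$. The flow is thus linearly stable for all widths and all $\gamma>0$.*

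### C. Emitted light

We treat the loss as a single Markovian optical port, with $a_{\rm out}=a_{\rm in}+\sqrt\gamma\,\phi$ [19]. Wavenumbers are measured from $v$ and frequencies from $\omega_{\rm p}$. Let $G_R$ be Eq. (11) at $(z,\zeta)=(\omega+i\gamma/2,0)$, and $G_F$ be Eq. (11) at $(z,\zeta)=(\omega,i\gamma/2)$.

The doublet $\mathbf a=(a(k,\omega),a^\dagger(-k,-\omega))^T$ transforms as [Appendix C]

$$
\mathbf a_{\rm out}=(1-i\gamma G_R\sigma_3)\,\mathbf a_{\rm in}. \tag{12}
$$

This gives the direct and four-wave-mixing response to any weak probe. When the input fluctuations are in vacuum, the output is the squeezed state

$$
|{\rm out}\rangle\propto\exp\Big[\int_0^\infty\! d\omega\!\int\! dk\,dk'\,K(k,k';\omega)\,a^\dagger_{\rm out}(k,\omega)\,a^\dagger_{\rm out}(-k',-\omega)\Big]|0\rangle,\qquad K=i\gamma\,G_F^{12}. \tag{13}
$$

As usual for a stationary beam, Eq. (13) means that $a_{\rm out}(\omega)-Ka_{\rm out}^\dagger(-\omega)$ annihilates the state. The photon pair amplitude $K$ is explicit through Eq. (11). It contains both the horizon emission and the pairs produced throughout the pumped fluid, and it fixes all correlations of the light.

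## IV. Emission from smooth and steep horizons

### A. Spectrum at arbitrary steepness

We first take $\gamma=0$, a transcritical flow (5), and $\omega$ in the window (4). The six real wavenumbers are ordered as

$$
k_1<k_2<k_3<k_4<k_5<k_6\qquad(p,\ out,\ in,\ down,\ dn,\ d).
$$

Write $[ab]=\sinh(\pi\ell|k_a-k_b|)$. All nine scattering probabilities then follow from one formula [Appendix D].

**Result 3.** *For outgoing $a,a'\in\{2,4,5\}$ and ingoing $b,b'\in\{1,3,6\}$,*

$$
|S_{ab}|^2=\prod_{b'\ne b}\frac{[ab']}{[bb']}\ \prod_{a'\neq a}\frac{[a'b]}{[aa']}. \tag{14}
$$

*In particular, the Hawking spectrum is*

$$
\boxed{\;N(\omega)=\frac{[12]\,[23]\,[46]\,[56]}{[16]\,[36]\,[24]\,[25]}\;} \tag{15}
$$

Mass and dispersion enter only through the six wavenumbers, which can be read from the spectroscopy used in Ref. [2]. The only other input is the width.

### B. Smooth horizon

For $\rho_{\rm d}<v^2<\rho_{\rm u}$, the surface gravity $-\rho'/2v$ at $\rho=v^2$ and the downstream dispersive wavenumber are

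$$
\kappa=\frac{(\rho_{\rm u}-v^2)(v^2-\rho_{\rm d})}{2v\ell(\rho_{\rm u}-\rho_{\rm d})},\qquad k_*=2\sqrt{v^2-\rho_{\rm d}}. \tag{16}
$$

By the *smooth limit* we mean $\ell\to\infty$ with $v$, $\rho_\alpha$, $\omega/\kappa$, $\Delta_\alpha/\kappa$ and $\gamma/\kappa$ fixed. Without loss, Eq. (15) becomes [Appendix E]

$$
N\sim\frac{[23]\sinh(\pi\omega/\kappa)}{[24]\,[25]}\;\frac1{e^{2\pi\omega/\kappa}-1}. \tag{17}
$$

This is Hawking's law with a greybody factor, as in dispersionless treatments [8].

With loss the flux (17) does not survive propagation, but the temperature remains measurable. Let $k_{\rm H}$ be the small upstream root in the lower half-plane at $z=\omega+i\gamma/2$, which is the damped Hawking mode. Send a probe at wavenumber $-k'$, first at frequency $\omega_{\rm p}+\omega$ and then, with the same intensity, at $\omega_{\rm p}-\omega$. Let $I_+$ and $I_-$ be the intensities scattered to wavenumber $k=\operatorname{Re}k_{\rm H}$ and frequency $\omega_{\rm p}+\omega$.

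**Result 4.** *For fixed $0<k'<k_*$ and any positive $\omega/\kappa$ and $\gamma/\kappa$, in the smooth limit,*

$$
\frac{I_-}{I_+}=\left|\frac{G_R^{12}(k,k')}{G_R^{11}(k,-k')}\right|^2\longrightarrow e^{-2\pi\omega/\kappa}. \tag{18}
$$

The loss rate, the masses and the greybody factor all cancel [Appendix E]. The detected mode is the same in both runs, so the detection efficiency cancels too. Equation (18) extends the stimulated-emission ratio used with water waves [20] to a fluid with $\gamma\sim\kappa$. At finite width, Eq. (11) gives the exact ratio.

### C. Steep horizon

Ref. [2] inferred from the hydrodynamic formula that a steeper horizon emits more. For the flows (5), this holds at every width and mass.

**Result 5.** *At fixed asymptotic states and fixed $\omega$ in the window, $N$ strictly increases as $\ell$ decreases. Its supremum is Eq. (15) with each $[ab]$ replaced by $|k_a-k_b|$.*

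To see this, let $f(y)=y\coth y-1$ and $f_{ab}=f(\pi\ell|k_a-k_b|)$. On $y\ge0$ the function $f$ is increasing and convex with $f(0)=0$, so it is superadditive. The ordering of the wavenumbers then gives

$$
\ell\,\partial_\ell\ln N=(f_{23}-f_{24})+(f_{46}-f_{36})+(f_{12}+f_{56}-f_{16})-f_{25}<0 .
$$

The saturation is simplest for a massless field, with $c_\alpha^2=\rho_\alpha$. As $\omega\to0$, we have $k_{2,3}\simeq\omega/(v\mp c_{\rm u})$, $k_{4,5}\simeq\omega/(v\pm c_{\rm d})$ and $k_{1,6}\to\mp k_*$. Equation (15) gives

$$
\lim_{\omega\to0}\omega N=\frac{4vc_{\rm u}}{(v+c_{\rm u})^2}\;\frac{\kappa}{2\pi}\tanh(\pi\ell k_*). \tag{19}
$$

Coutant and Weinfurtner found a tanh law of this form in the Korteweg–de Vries model of near-critical flows [5]. Here it holds for the full Bogoliubov equation at any transcritical Mach numbers. For $\ell\to0$, Eq. (19) becomes

$$
2c_{\rm u}\,\frac{c_{\rm u}-v}{c_{\rm u}+v}\,\frac{(v^2-c_{\rm d}^2)^{3/2}}{c_{\rm u}^2-c_{\rm d}^2},
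$$

which is the known result for a sharp step [3].

## V. Discussion

The horizons of Ref. [2] were characterized by their asymptotic spectra. Result 1 shows that these spectra decide whether the lossless theory emits. For the flows (5), the asymptotic states, the width and the loss rate determine the whole emitted field in closed form.

Equations (17) and (18) give the temperature $\hbar\kappa/2\pi k_{\rm B}$, or 85 mK for $\kappa=0.07\ \mathrm{ps}^{-1}$. The estimate of 3 K in Ref. [2] uses $h\kappa/k_{\rm B}$, which is larger by $4\pi^2$.

The closed forms do not cover a waterfall with $v_{\rm u}\ne v_{\rm d}$. They are exact within the linearized model, which omits reservoir fluctuations and lattice phonons. Errors in the profile have a controlled effect. If they change $H$ by a bounded Hermitian term $\delta H$ and the flow stays stable, then [Appendix C]

$$
\|\delta K\|\le4\|\delta H\|/\gamma. \tag{20}
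$$

### Outlook

A transverse wavenumber adds $k_y^2/2$ to $\rho$ and preserves Eq. (5). The same formulas therefore give the full angular distribution of light from a planar cavity. Equation (13) can also be used to select homodyne modes for entanglement measurements, and to test truncated Wigner calculations such as those of Ref. [15] against an exact answer.

## Appendix A: Emission from a general flow

Factor the local phase $e^{i\theta(x)}$ out of the fluctuation. Then $H=\frac12\sigma_3\{v_0,\hat k\}+\frac12\hat k^2+\rho+gn\,\sigma_1$, with $\rho$ evaluated at the local velocity. The asymptotic wavenumbers are the roots of $F_\alpha=\Omega_\alpha^2-(\omega-v_\alpha k)^2$.

Since $\Omega^2=(k^2/2+\Delta)^2+(\rho-\Delta)k^2$, the function $\Omega$ is the Euclidean norm of two nonnegative convex functions, and is convex. For $\omega>\omega_{\min}$, $F_{\rm u}$ therefore has two simple real roots and a conjugate pair. For $0<\omega<\omega_{\max}$, $F_{\rm d}$ has four simple real roots, exactly two of which merge at $\omega_{\max}$.

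**Analytic bases.** Let $Z$ be the set of complex $\omega$ at which two roots of the same quartic differ by $ij/\ell$ with $j\in\mathbb Z$. For each $j$ this is a polynomial condition on $\omega$. It is nontrivial, because root differences grow as $|\omega|^{1/2}$. Only finitely many $j$ occur in a bounded region, so $Z$ is locally finite.

The mode equation has a regular singular point at each end, in the variables $e^{\pm x/\ell}$. For $\omega\notin Z$, the Frobenius method gives one solution per root: $e^{ikx}$ times a convergent power series. We normalize the first component of its leading coefficient to 1, which is possible because $\mu_\alpha\neq0$. These solutions form a basis at each end.

Let $C(r,q)$ be the coefficient of the downstream solution $q$ in the upstream solution $r$. It continues analytically along every path avoiding $Z$, and a closed path acts by permuting the roots.

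**Permutations of the downstream roots.** These form the Galois group of $F_{\rm d}$ over $\mathbb C(\omega)$. We drop the index d. The quartic is irreducible, because $\Omega^2$ is not the square of a polynomial when $\mu\ne0$. Its resolvent cubic is

$$
P(y)+16\omega^2(y-4v^2),\qquad P(y)=y\big[(y+4\rho-4v^2)^2-16\Delta^2\big].
$$

Now $P(4v^2)=64v^2\mu^2\ne0$. Thus $P$ and $y-4v^2$ are coprime, and their ratio has a simple pole and is not a square. The cubic is therefore irreducible, and the group contains the alternating group $A_4$.

At $\omega_{\max}$ there is one double root, where $\partial_\omega F_{\rm d}=2\Omega\ne0$. A small loop around $\omega_{\max}$ is then a transposition, so the group is $S_4$.

If $\omega_{\max}>\omega_{\min}$, this loop fixes all upstream roots, since they are simple there. The loops that fix all upstream roots form a normal subgroup. Its image in $S_4$ is normal and contains a transposition, so it is all of $S_4$. We can thus permute the downstream roots at will while fixing the upstream ones.

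**The Hawking amplitude.** Let *ev* denote the solution that decays upstream. The scattering solution with only *d* incident is a combination of *out* and *ev* with no *p* component. Up to flux normalization, its *out* amplitude is

$$
-\frac{C(ev,p)}{D},\qquad D=C(out,p)\,C(ev,d)-C(ev,p)\,C(out,d).
$$

Suppose $C(ev,p)$ vanished on an interval. Continuation along the loops above would give $C(ev,q)=0$ for all four $q$, so the solution *ev* would be zero. Suppose instead that $D$ vanished on an interval. Then all $2\times2$ minors of the rows *out* and *ev* would vanish, so these solutions would be dependent. Both are impossible. The two analytic functions therefore have only isolated zeros in the window minus $Z$, which proves Result 1.

## Appendix B: Green function and stability

**Roots.** In case (R), a real root of $F_\alpha$ would give $(z-vk)^2=\Omega_\alpha^2\ge0$, which forces $z$ to be real. In case (F), $L_\alpha(k)-\zeta$ is Hermitian for real $k$, so $L_\alpha(k)$ is invertible. No root crosses the real axis in either case. The count of two per half-plane follows from $k^4\simeq4z^2$ as $z\to i\infty$, and from $k^2\simeq2\zeta$ as $\zeta\to i\infty$. In particular, $G_{\rm u}=L_{\rm u}(\hat k)^{-1}$ is bounded and maps into the domain of $H$.

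**Reduction to a scalar problem.** With $\chi=(1,1)^T/\sqrt2$, Eq. (5) reads

$$
L=L_{\rm u}(\hat k)+\lambda\,s(x)\,\chi\chi^\dagger .
$$

The inhomogeneous term has matrix rank one, the structure that underlies generalized hypergeometric equations [21]. Direct calculation gives $e=\operatorname{adj}(L_\alpha)\chi$ and $\tilde e=\chi^\dagger\operatorname{adj}(L_\alpha)$ for both $\alpha$, and $\chi^\dagger e=-E$. Hence

$$
F_{\rm u}-F_{\rm d}=\lambda E,\qquad 1+\lambda\chi^\dagger G_{\rm u}\chi=R(\hat k),\qquad R=F_{\rm d}/F_{\rm u}. \tag{B1}
$$

Multiplying out shows that $G=G_{\rm u}-\lambda G_{\rm u}\chi\,T\,\chi^\dagger G_{\rm u}$ is a two-sided inverse of $L$ if the bounded scalar operator $T$ satisfies

$$
(1-s+sR)\,T=s=T\,(1-s+Rs). \tag{B2}
$$

**A shift identity.** If $X(k)$ is analytic and bounded on the strip $-1/\ell\le\operatorname{Im}k\le0$, then

$$
(1-s)\,X(\hat k)\,s=s\,X(\hat k-i/\ell)\,(1-s). \tag{B3}
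$$

To prove it, take $f$ smooth with compact support and set $h=(1-s)f$. Then $sf=e^{x/\ell}h$ has Fourier transform $\hat h(k+i/\ell)$. Shifting the inversion contour down by $i/\ell$ gives $X(\hat k)sf=e^{x/\ell}X(\hat k-i/\ell)h$. Multiplying by $1-s$ gives Eq. (B3) on $f$. Both sides are bounded, so the identity extends by density.

**Factorization.** Set

$$
A=F_{\rm u}\mathcal A=\prod_{j}\frac{\Gamma(i\ell(k-q_j^+))\,\Gamma(1+i\ell(r_j^--k))}{\Gamma(i\ell(k-r_j^+))\,\Gamma(1+i\ell(q_j^--k))}.
$$

The relation $\Gamma(y+1)=y\Gamma(y)$ gives

$$
A(k-i/\ell)=R(k)A(k). \tag{B4}
$$

On the strip, every Gamma argument has positive real part, so $A$ has no zeros or poles there. Neither quartic has a cubic term, so

$$
\sigma\equiv\sum_j(r_j^+-q_j^+)=-\sum_j(r_j^--q_j^-).
$$

Stirling's formula then gives $A\sim(i\ell k)^{i\ell\sigma}(-i\ell k)^{-i\ell\sigma}\to e^{\mp\pi\ell\sigma}$ as $\operatorname{Re}k\to\pm\infty$. Thus Eq. (B3) applies to both $A$ and $1/A$.

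Let $B=1/(RA)=F_{\rm u}\mathcal B$ and $T=A(\hat k)\,s\,B(\hat k)$. Equations (B3) and (B4) give

$$
(1-s+sR)\,AsB=sRA(1-s)B+sRA\,sB=s,
$$

$$
AsB\,(1-s+Rs)=A(1-s)A^{-1}s+AsA^{-1}s=s .
$$

This proves Eq. (B2). Finally, the kernel of $s$ is

$$
\frac1{2\pi}\int dx\,e^{-i(k-k'-i0)x}s(x)=\frac{-i\ell}{2\sinh\pi\ell(k-k'-i0)}.
$$

Together with $G_{\rm u}\chi=e/F_{\rm u}$ and $\chi^\dagger G_{\rm u}=\tilde e/F_{\rm u}$, this gives Eq. (11).

**Stability.** The operator $\sigma_3H$ is a bounded perturbation of a self-adjoint one, so it generates a strongly continuous evolution. Its resolvent $G\sigma_3$ exists for all $\operatorname{Im}z>0$. We show that it is uniformly bounded on $\operatorname{Im}z\ge\tau>0$.

For large $\operatorname{Im}z$, a Neumann series in $M$ gives the bound. The diagonal entries of $H$ are self-adjoint and bounded below. For large $|\operatorname{Re}z|$, one diagonal block of $L$ therefore has an inverse of norm $O(1/|\operatorname{Re}z|)$, and the other has an inverse of norm at most $1/\tau$. The Schur complement then gives a uniform bound. The remaining region is compact.

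The Gearhart–Prüss theorem [22] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on the right half-plane. Applied to $-i\sigma_3H-\tau$, it gives $\|e^{-it\sigma_3H}\|=O(e^{\tau t})$. Loss multiplies the evolution by $e^{-\gamma t/2}$, which completes Result 2.

## Appendix C: State of the emitted light

The Langevin form of Eq. (2) is $L_R\Psi=-i\sqrt\gamma\,\sigma_3\mathbf a_{\rm in}$, with $L_R=G_R^{-1}$. This gives Eq. (12).

To find the state we pass to the time-ordered Green function, as in few-photon scattering theory [19]. The operator $L_F=G_F^{-1}$ differs from $L_R$ only by $i\gamma$ in its lower diagonal entry. Using $a^\dagger_{\rm out}=a^\dagger_{\rm in}+\sqrt\gamma\,\phi^\dagger$, the Langevin equation becomes

$$
L_F\Psi=i\sqrt\gamma\,\big(-a_{\rm in},\ a^\dagger_{\rm out}\big)^T .
$$

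Solving for $\phi$ gives

$$
a_{\rm out}-i\gamma G_F^{12}a_{\rm out}^\dagger=(1-i\gamma G_F^{11})\,a_{\rm in}.
$$

The right side annihilates the input vacuum, which proves Eq. (13).

The squeezing is finite. The operator $U=1-i\gamma G_F$ is the Cayley transform of the self-adjoint operator $\omega\sigma_3-H$, so it is unitary and $K^\dagger K=1-U_{22}^\dagger U_{22}$. The resolvent identity gives $(1+i\gamma G_R^{22})U_{22}=1$. Hence $U_{22}$ is bounded below and $\|K\|<1$.

For any self-adjoint $H$ we have $\|G_F\|\le2/\gamma$. The resolvent identity then gives $\|\delta G_F\|\le4\|\delta H\|/\gamma^2$, and Eq. (20) follows.

## Appendix D: Lossless scattering matrix

Take $\zeta=0$ and $z=\omega$ in the window. Assign each real root the sign of its group velocity:

$$
r_1^+=k_3,\qquad r_1^-=k_2,\qquad \{q_j^+\}=\{k_4,k_5\},\qquad \{q_j^-\}=\{k_1,k_6\}.
$$

The roots $r_2^\pm$ are complex conjugates. Equation (B1) gives $\Omega_{\rm d}<\Omega_{\rm u}$ at $k_2$ and $k_3$, so convexity gives $k_1<k_2<k_3<k_4$. Also $k_4<\omega/v<k_5<k_6$.

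**Scattering solutions.** We use a Mellin–Barnes integral, as in Ref. [10]. For an ingoing root $k_b$, set

$$
\Psi_b(x)=\int_{\mathcal C}dk\;e^{ikx}\,\frac{e(k)\,\mathcal A(k)}{\sinh\pi\ell(k-k_b)}. \tag{D1}
$$

The poles form ladders of spacing $i/\ell$, ascending from $q_j^+$ and descending from $r_j^-$. The zeros of $\mathcal A$ cancel half the poles of $1/\sinh$. The remaining ladder descends from $k_b$ if $k_b$ is upstream, and ascends if it is downstream.

The contour $\mathcal C$ is the real axis, indented below ascending ladders and above descending ones. The integrand decays exponentially along it.

Let $h=A/\sinh\pi\ell(k-k_b)$. We have $(1+e^{x/\ell})L=L_{\rm u}+e^{x/\ell}L_{\rm d}$ and $L_\alpha e=F_\alpha\chi$. With Eq. (B4), these give

$$
(1+e^{x/\ell})L\Psi_b=\chi\Big(\int_{\mathcal C}-\int_{\mathcal C-i/\ell}\Big)e^{ikx}h(k)\,dk .
$$

The factor $F_{\rm u}$ in $h$ removes the first pole of each descending ladder. No pole lies between the two contours, so $L\Psi_b=0$.

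For $x\to\pm\infty$, move the contour slightly above or below the real axis. Up to decaying terms, $\Psi_b$ consists of the ingoing wave $k_b$ and the three outgoing waves, each on its proper side. In the basis $e(k)e^{ikx}$, the ratio of outgoing to ingoing amplitude has modulus

$$
\frac{\pi\ell\,|\operatorname{Res}_{k_a}\mathcal A|}{[ab]\,|\mathcal A(k_b)|}. \tag{D2}
$$

**Flux normalization.** The wave $e(k)e^{ikx}$ carries the norm current $J=-e^\dagger L_\alpha'e$, where the prime denotes $\partial_k$. At a real root, $\operatorname{adj}L_\alpha$ is Hermitian of rank one, so it equals $ee^\dagger/(\chi^\dagger e)$. Jacobi's formula $F_\alpha'=\operatorname{tr}(\operatorname{adj}(L_\alpha)L_\alpha')$ and Eq. (B1) then give

$$
|J|=|EF_\alpha'|=|(F_{\rm u}F_{\rm d})'|/\lambda . \tag{D3}
$$

**Moduli.** For real $y$, $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$. For real $k$, the conjugate pair contributes only $1/(\ell^2|k-r_2^+|^2)$ to $|\mathcal A|^2$. Therefore

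$$
|\mathcal A(k)|^2=\frac{1}{|F_{\rm u}F_{\rm d}|}\,\frac{\prod_{b'}|\sinh\pi\ell(k-k_{b'})|}{\prod_{a'}|\sinh\pi\ell(k-k_{a'})|}.
$$

Taking $k\to k_a$ and $k\to k_b$, and using Eq. (D3),

$$
\lambda|J_a|\,|\operatorname{Res}_{k_a}\mathcal A|^2=\frac{\prod_{b'}[ab']}{\pi\ell\prod_{a'\ne a}[aa']},\qquad
\lambda|J_b|\,|\mathcal A(k_b)|^2=\frac{\pi\ell\prod_{b'\ne b}[bb']}{\prod_{a'}[a'b]}.
$$

The square of Eq. (D2), multiplied by $|J_a/J_b|$, is Eq. (14). The case $a=2$, $b=6$ is Eq. (15).

## Appendix E: Smooth limit with and without loss

In the smooth limit, $z$ and $\Delta_\alpha$ are $O(1/\ell)$. The identities $\lambda Q=\Delta_{\rm u}^2-\Delta_{\rm d}^2$ and $\eta^2=Q(2\rho_\alpha-Q)-\Delta_\alpha^2$ show that $Q,\eta\to0$. The quartic

$$
F_\alpha=\tfrac14k^4+(\rho_\alpha-v^2)k^2+2vzk+\Delta_\alpha^2-z^2
$$

has two roots of order $1/\ell$. Up to $O(\ell^{-2})$, their sum is $\Sigma_\alpha=2vz/(v^2-\rho_\alpha)$, and the two large roots are $\pm2\sqrt{v^2-\rho_\alpha}-\Sigma_\alpha/2$. Equation (16) gives

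$$
\ell(\Sigma_{\rm d}-\Sigma_{\rm u})=z/\kappa. \tag{E1}
$$

For $\gamma=0$,

$$
\frac{[12][46][56]}{[16][36]}\sim\tfrac12e^{-\pi\ell(k_4+k_5-k_2-k_3)}\to\tfrac12e^{-\pi\omega/\kappa},
$$

which gives Eq. (17).

For $\gamma>0$, both large downstream roots lie in the lower half-plane, so the small ones are $q_{1,2}^+$. Upstream there is one small root in each half-plane, $r_1^+$ and $r_1^-=k_{\rm H}$.

Let $\mathcal B_0$ be $\mathcal B$ with every root replaced by its limit. For real $k'$ it obeys $\mathcal B_0(-k')=\mathcal B_0(k')^*$. For $0<|k'|<k_*$, all Gamma arguments are large and stay away from the negative real axis. The relation $\Gamma(y+c)/\Gamma(y)\sim y^c$, valid for bounded $c$, gives

$$
\frac{\mathcal B(k')}{\mathcal B_0(k')}\sim(i\ell k')^{i\ell(\Sigma_{\rm d}-r_1^+)}\,(-i\ell k')^{-i\ell k_{\rm H}}\;
\frac{\big[\ell^2(4\rho_{\rm u}-4v^2+k'^2)\big]^{i\ell\Sigma_{\rm u}/2}}{\big[\ell^2(k_*^2-k'^2)\big]^{i\ell\Sigma_{\rm d}/2}},
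$$

with principal branches. The last fraction is even in $k'$. For $k'>0$, Eq. (E1) therefore gives

$$
\left|\frac{\mathcal B(k')}{\mathcal B(-k')}\right|\sim\left|e^{-\pi\ell(\Sigma_{\rm d}-r_1^++k_{\rm H})}\right|\sim e^{-\pi\omega/\kappa-2\pi\ell\operatorname{Re}k_{\rm H}} .
$$

In the ratio (18), the output factor $e_1(k)\mathcal A(k)$ cancels. Both $\tilde e_2(k')$ and $\tilde e_1(-k')$ tend to $-(k'^2/2+vk')/\sqrt2\neq0$. The two hyperbolic sines contribute

$$
\left|\frac{\sinh\pi\ell(k+k')}{\sinh\pi\ell(k-k')}\right|\sim e^{2\pi\ell k}.
$$

At $k=\operatorname{Re}k_{\rm H}$ the amplitude ratio tends to $e^{-\pi\omega/\kappa}$ in modulus, which proves Result 4.
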